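\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[small,bf]{caption}
\usepackage{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Agreeing on one arm: \\ a short proof of collision-free regret in two-player bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bubeck and Budzinski showed that two players who share a random seed, but cannot communicate, can play a stochastic three-armed bandit with regret $O(\sqrt{T\log(T)})$ and, with high probability, never collide. We give a short, self-contained proof. The players explore in round robin until they can agree on one arm that is not the worst. They then take turns on that arm, and whoever is off it faces an ordinary two-armed bandit. The constant in the regret bound improves from $2^{20}$ to $2^8$.
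\end{abstract}

\section{Introduction} \label{sec:intro}

Two players, Alice and Bob, face three arms with unknown mean losses $\p=(p_1,p_2,p_3)\in[0,1]^3$, over a known horizon $T\geq 2$. The losses $\ell_t(i)$, for $t\in[T]$ and $i\in\{1,2,3\}$, are independent Bernoulli variables with means $p_i$. In round $t$ each player $X\in\{A,B\}$ picks an arm $i_t^X$. If the two arms differ, then $X$ incurs the loss $\ell_t(i_t^X)$. If they coincide, there is a \emph{collision} and each player incurs the loss $1$. The players see nothing but their own incurred losses. They may agree on a strategy in advance, and they share a source of randomness independent of the losses. With $\p^*=\min_{i\neq j}(p_i+p_j)$, their regret is
\[
R_T=\sum_{t=1}^T\Big(2\cdot\one_{i_t^A=i_t^B}+\one_{i_t^A\neq i_t^B}\,(p_{i_t^A}+p_{i_t^B})-\p^*\Big)\,.
\]

\subsection{Main result and related works}

We give a new proof of the main theorem of \citet{BB20}. The statement below includes the strengthening given there in a footnote, and has the constant $2^8$ in place of $2^{20}$. We write $\E_U$ and $\P_U$ for averages over the shared randomness $U$, with the losses held fixed.

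\begin{theorem} \label{thm:main}
Alice and Bob have a strategy, using one shared random variable $U$, such that for every $\p\in[0,1]^3$,
\[
\E[R_T]\leq 2^8\sqrt{T\log(T)}
\qquad\text{and}\qquad
\P\big(\forall t\in[T],\ i_t^A\neq i_t^B\big)\geq 1-\frac1T\,.
\]
Moreover, there is an event $\Omega$ of probability at least $1-1/T$, determined by the losses alone, on which $\E_U[R_T]\leq 2^8\sqrt{T\log(T)}$ and no value of $U$ leads to a collision.
\end{theorem}

In the original proof the players repeatedly locate their estimates of $\p$ in a time-dependent partition of the cube into seven regions, built in cylindrical coordinates, and read their moves from a $7\times4$ table. One must check which regions are compatible, show that incompatible regions are far apart, and control the estimates of arms that are no longer sampled. \citet{BBS21} extended the result to any number of players and arms, using a partition indexed by a tree and padded in several layers, and \citet{LS22} generalized that construction to obtain gap-dependent bounds. These are the proofs known to us. A separate line of work sends messages through deliberate collisions, and so does not give the second conclusion of the theorem; see the survey of \citet{BP24} and, for adversarial losses, \citet{Gan26}.

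In our strategy each player makes a single coordination decision in the whole game. There are no padded regions, the absence of collisions follows from a chain of nested cubes, and the only outside tool is Hoeffding's inequality. Unlike that of \citet{BBS21}, the argument is specific to two players and three arms.

Several ingredients are borrowed. Randomizing a decision boundary, and drawing it from a finite grid to allow a union bound, are ideas of \citet{BB20}. Scaling a random threshold by the range of the means comes from \citet{BBS21}; shared random thresholds are also a basic tool of replicable learning \citep{ILPS22}. Keeping one player on a good arm while the other runs a single-player algorithm appears in the deterministic strategy of \citet{BB20}, where the switch is announced by collisions. Time-sharing of arms goes back at least to \citet{LZ10}, and the confidence bound rule is that of \citet{ACF02}. What we add is a way to make the switch silently, described next.

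\section{Agreeing on a single arm} \label{sec:overview}

This section is only motivation. Suppose that both players know the same arm from an optimal pair, which we call the \emph{anchor}. If exactly one player is on the anchor in each round, they cannot collide, and the other player only has to learn the better of the two remaining arms. Two issues must be settled to reach this situation.

The first is to find a common anchor cheaply. The players put a random cut between the smallest and the largest mean, and take the first arm that falls below it. If the means span an interval of length $\Delta$, then after $t$ rounds of exploration the choice is still in doubt with probability $O(\Delta^{-1}\sqrt{\log(T)/t})$. A round of exploration costs at most $\Delta$, so $\Delta$ cancels.

The second is that the players stop exploring at different times, and neither knows when the other does. We make Bob's stopping test more demanding than Alice's, so that she always stops first. She then occupies the anchor exactly when Bob's round robin does not visit it. When Bob stops in turn, he keeps his visits to the anchor unchanged, so Alice does not need to know that he has stopped. See Figure~\ref{fig:stages}.

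\begin{figure}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
$t \bmod 3$ & $1$ & $2$ & $0$ \\
\hline
Both explore & $1\,/\,2$ & $2\,/\,3$ & $3\,/\,1$ \\
Only Alice has stopped & $1\,/\,2$ & $1\,/\,3$ & $*\,/\,1$ \\
Both have stopped & $1\,/\,*$ & $1\,/\,*$ & $*\,/\,1$ \\
\hline
\end{tabular}
\caption{The arms of Alice / Bob when the anchor is arm $1$. A star is a free choice in $\{2,3\}$.}
\label{fig:stages}
\end{figure}

\section{Bandit upper bound} \label{sec:proof}

We now prove Theorem~\ref{thm:main}. If $T<12$, the players stay on two distinct arms, which gives $R_T\leq T\leq 2^8\sqrt{T\log(T)}$ and no collision. So assume $T\geq12$. We write
\[
\Delta=\max_i p_i-\min_i p_i\,,\qquad
w_n=\sqrt{\frac{2\log(T)}{n}}\,,\qquad
Q(\x,\eps)=\{\y\in\R^3:\|\y-\x\|_\infty\leq\eps\}\,.
\]

\subsection{A random anchor}

Let $U$ be uniform on $\{0,\frac1T,\dots,\frac{T-1}{T}\}$. For $\x\in\R^3$, define the cut and the anchor
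\[
c(\x)=(1-U)\min_i x_i+U\max_i x_i\,,\qquad a(\x)=\min\{i: x_i\leq c(\x)\}\,.
\]

\begin{lemma} \label{lem:anchor}
For every value of $U$, the arm $a(\p)$ belongs to a pair of arms with total mean $\p^*$. Moreover, for every $\eps>0$,
\[
\Delta\cdot\P_U\big(a\text{ is not constant on }Q(\p,\eps)\big)\leq 12\eps+\frac3T\,.
\]
\end{lemma}

\begin{proof}
Both claims are trivial if $\Delta=0$, so let $\Delta>0$. Then $p_{a(\p)}\leq c(\p)<\max_i p_i$, so discarding a worst arm leaves an optimal pair that contains $a(\p)$.

For $\x\in Q(\p,\eps)$ we have $|c(\x)-c(\p)|\leq\eps$, so $x_i-c(\x)$ is within $2\eps$ of $p_i-c(\p)$. Hence $a$ is constant on $Q(\p,\eps)$ unless $|p_i-c(\p)|\leq2\eps$ for some $i$. Now $c(\p)$ is uniform on $T$ points with spacing $\Delta/T$, so for each of the three arms this has probability at most $4\eps/\Delta+1/T$. Sum over the arms and use $\Delta\leq1$.
\end{proof}

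\subsection{Strategy}

Define the round-robin schedule $s_t^A,s_t^B\in\{1,2,3\}$ by $s_t^A\equiv t$ and $s_t^B\equiv t+1 \pmod 3$. Let $q_n^X(i)$ be the average of the first $n$ losses that player $X$ observes on arm $i$, and let $\q_n^X=(q_n^X(1),q_n^X(2),q_n^X(3))$. Each player goes through two phases.

\paragraph{Exploration.} Player $X$ plays $s_t^X$. After round $3n$, for $n\geq1$, a player who is still exploring has seen each arm $n$ times, and forms the cube
\[
Q_n^A=Q(\q_n^A,w_n)\quad\text{(Alice)},\qquad Q_n^B=Q(\q_n^B,3w_n)\quad\text{(Bob)}.
\]
If the function $a$ is constant on $Q_n^X$, then $X$ records its value $a^X$ and \emph{commits}, that is, enters the second phase for the rest of the game.

\paragraph{Commitment.} Bob plays $a^B$ in the rounds where $s_t^B=a^B$. Alice plays $a^A$ in the rounds where $s_t^B\neq a^A$. In any other round, a committed player $X$ plays the arm $i\neq a^X$ that minimizes
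\begin{equation} \label{eq:lcb}
q^X_{n_i}(i)-w_{n_i}\,,
\end{equation}
where $n_i\geq1$ is the number of times $X$ has played $i$ so far. Ties go to the smaller index.

\subsection{No collision property}

We analyze the strategy in the \emph{ideal game}, in which player $X$ observes $\ell_t(i_t^X)$ even during a collision. The players make the same moves in the ideal and real games up to and including the first collision. So whenever the ideal game has no collision, the two games coincide.

Let $\Omega$ be the event that in the ideal game, for all $T$ values of $U$, both players $X$, all arms $i$, and all $n$ such that $X$ plays $i$ at least $n$ times,
\begin{equation} \label{eq:Omega}
|q_n^X(i)-p_i|\leq w_n\,.
\end{equation}
This event is determined by the losses alone. For a fixed value of $U$, the arm $i_t^X$ depends only on losses before time $t$. Hence the successive observations of arm $i$ by $X$, extended with fresh samples after the game ends, are i.i.d.\ Bernoulli with mean $p_i$. By Hoeffding's inequality, each of the at most $6T^2$ conditions \eqref{eq:Omega} fails with probability at most $2\exp(-2nw_n^2)=2T^{-4}$. Therefore
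\[
\P(\Omega)\geq1-\frac{12}{T^2}\geq1-\frac1T\,.
\]

\begin{lemma} \label{lem:nocollision}
On $\Omega$, for every value of $U$, the following hold. Alice commits no later than Bob (if he ever does). Once she has committed, exactly one player is on the arm $a(\p)$ in each round. There is no collision.
\end{lemma}

\begin{proof}
By \eqref{eq:Omega} and the triangle inequality, whenever the cubes $Q_n^A$ and $Q_n^B$ are formed they satisfy, respectively,
\begin{equation} \label{eq:nested}
\p\in Q_n^A\subseteq Q(\p,2w_n)
\qquad\text{and}\qquad
Q(\p,2w_n)\subseteq Q_n^B\subseteq Q(\p,4w_n)\,.
\end{equation}
Both cubes contain $\p$, so a player who commits records $a^X=a(\p)$. If Bob commits after round $3n$ and Alice has not committed earlier, then $Q_n^A\subseteq Q_n^B$, so she commits at the same time.

Until Alice commits, both players therefore follow the schedule, and $s_t^A\neq s_t^B$. Afterwards, she plays $a(\p)$ if and only if $s_t^B\neq a(\p)$. Bob, \emph{in either phase}, plays $a(\p)$ if and only if $s_t^B=a(\p)$. So exactly one of them plays $a(\p)$, and they do not collide.
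\end{proof}

\subsection{Regret analysis}

Fix losses in $\Omega$. By Lemma~\ref{lem:nocollision} the real game is the ideal game, and round $t$ costs $p_{i_t^A}+p_{i_t^B}-\p^*\leq\Delta$. Write $R_T=R'+R''$, where $R'$ is the cost of the rounds in which Bob explores. We will use twice the bound $\sum_{1\leq n\leq m}w_n\leq2\sqrt{2m\log(T)}$.

\paragraph{While Bob explores.} The first three rounds cost at most $3$. For $n\geq1$, Bob explores in rounds $3n+1,3n+2,3n+3$ only if $a$ is not constant on $Q_n^B$. By \eqref{eq:nested}, it is then not constant on $Q(\p,4w_n)$ either. Lemma~\ref{lem:anchor} with $\eps=4w_n$ gives
\begin{equation} \label{eq:explore}
\E_U[R']\leq3+\sum_{1\leq n\leq T/3}3\Big(48w_n+\frac3T\Big)\leq6+236\sqrt{T\log(T)}\,.
\end{equation}

\paragraph{After Bob commits.} Call $j$ and $k$ the two arms other than $a(\p)$, with $p_j\leq p_k$. By Lemma~\ref{lem:anchor}, $\p^*=p_{a(\p)}+p_j$. By Lemma~\ref{lem:nocollision}, in each round one player is on $a(\p)$, while the other player $X$ chooses between $j$ and $k$ by the rule \eqref{eq:lcb}. Choosing $j$ costs nothing. If $X$ chooses $k$, then by \eqref{eq:Omega},
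\[
p_k-2w_{n_k}\leq q^X_{n_k}(k)-w_{n_k}\leq q^X_{n_j}(j)-w_{n_j}\leq p_j\,,
\]
so the round costs $p_k-p_j\leq2w_{n_k}$. Each such choice increases that player's count $n_k$ by one. Summing over the two players, we get for every value of $U$
\begin{equation} \label{eq:commit}
R''\leq2\sum_{n=1}^T2w_n\leq12\sqrt{T\log(T)}\,.
\end{equation}

\subsection{Concluding the proof of Theorem \ref{thm:main}}

On $\Omega$, no value of $U$ leads to a collision, and \eqref{eq:explore} and \eqref{eq:commit} give $\E_U[R_T]\leq6+248\sqrt{T\log(T)}$. The complement of $\Omega$ has probability at most $1/T$ and we always have $R_T\leq2T$, so $\E[R_T]\leq8+248\sqrt{T\log(T)}$. Since $T\log(T)\geq1$, both bounds are at most $2^8\sqrt{T\log(T)}$. \qed

\begin{remark}
The stopping test is a finite check. The quantity $x_i-c(\x)$ is nondecreasing in $x_i$ and nonincreasing in the other two coordinates, so its extreme values on a cube $Q_n^X$ are attained at corners. Hence $a$ is constant on $Q_n^X$ as soon as it takes the same value at the eight corners.
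\end{remark}

\end{document}
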